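\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nobreak}
\newcommand{\num}[1]{\par\bigskip\noindent{\bf #1.}\ }
\newenvironment{statement}[1]
  {\par\bigskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{Roots of unity and poles of zeta functions with differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Veys proved that every monodromy eigenvalue of a complex polynomial $f$
equals $\exp(2\pi\sqrt{-1}\,s_0)$ for a pole $s_0$ of a local topological
zeta function of $f$ and some differential form. We give a short proof,
using an explicit family of forms. It shows more: in dimension at least
two, every root of unity is obtained in this way, at every point of
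$\{f=0\}$.
\end{abstract}

\maketitle

\head{Introduction}

\num{0.1} Let $f$ be a non-constant polynomial on $\C^n$. By a theorem of
Barlet [Ba], every monodromy eigenvalue of $f$ can be written as
$\exp(2\pi\sqrt{-1}\,s_0)$, with $s_0$ a pole of the meromorphic
continuation of $\int|f|^{2s}\omega$ for some compactly supported
$C^\infty$ form $\omega$. The topological zeta function of Denef and Loeser
[DL] is an algebro-geometric relative of such integrals. Veys [Ve1] showed
that it has the same property, provided that arbitrary regular $n$-forms
are admitted besides $dx=dx_1\wedge\dots\wedge dx_n$. Precisely, an
eigenvalue of $f$ at $0$ comes from a pole of some $Z_{top,P}(f,\omega;s)$
with $P$ close to $0$. One can take $P=0$ if the singularity is isolated or
if $n=2$.

\num{0.2} The proof in [Ve1] runs as follows. A lemma of Denef [De], based
on the perversity of nearby cycles, supplies the point $P$. A'Campo's
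formula then selects a component of an embedded resolution. The form is
built from higher dimensional curvettes, whose matrix of multiplicities is
shown to be unimodular. Finally the residue at the candidate pole of the
selected component is made nonzero, by adding further general hypersurfaces
and comparing Euler characteristics.

Later work is concerned with controlling the remaining poles. For $n=2$,
N\'emethi and Veys [NV] found a class of forms whose poles yield all the
eigenvalues and nothing else. See also [CV], [FV] and the survey
[Ve2, 6.3].

\num{0.3} We prove the following statement, which contains the theorem of
Veys (see (3.3)).

\begin{statement}{Theorem}
Let $f$ be a nonzero polynomial on $\C^n$ and let $P\in f^{-1}\{0\}$.
Suppose that $\lambda$ is a monodromy eigenvalue of $f$ at $P$, or that
$n\ge2$ and $\lambda$ is any root of unity. Then there is a regular
$n$-form $\omega$ on $\C^n$ for which $Z_{top,P}(f,\omega;s)$ has a pole
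$s_0$ with $\exp(2\pi\sqrt{-1}\,s_0)=\lambda$.
\end{statement}

For $n\ge2$, in general linear coordinates centred at $P$, the form is
$$
\omega_m=x_2^a\,\bigl((x_2^q-x_1^{q+1})\,x_3\cdots x_n\bigr)^{m-1}dx
$$
for suitable positive integers $q$, $a$ and $m$.

The idea is to treat $m$ as a variable and to look at the inadmissible
value $m=0$. There the form has logarithmic poles along $n-1$ hypersurfaces
that cut out a cusp. This forces a pole of order $n$ of the zeta function
of $(s,m)$, which cannot cancel because all contributions to it are
positive. The line $m=0$ accounts for order at most $n-1$, so a second
polar line passes through the same point. Following that line to large $m$
gives the required pole.

None of the four steps recalled in (0.2) is needed. About monodromy we use,
for $n\ge2$, only that the eigenvalues are roots of unity. About Euler
characteristics we use only that a finite set has its cardinality as Euler
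characteristic.

\num{0.4} Several ingredients have precedents. Letting the exponents of the
form vary in a congruence class is taken from [Ve1]. For $n=2$, the use of
two coprime weights to reach every congruence class appears in [Ve1, 2.7]
and in the introduction of [NV]. It is a standard observation that
candidate poles of order $n$ never cancel; see for instance [LV]. Budur and
van der Veer [BV, Proposition 5.5] obtain actual polar hyperplanes of a
zeta function in several variables by adjoining a sufficiently generic
polynomial, using asymptotics of Euler characteristics. What we add is the
passage through the logarithmic form $\omega_0$.

\head{1. Zeta functions and resolutions}

\num{1.1} Let $f$ be a nonzero polynomial on $\C^n$ with $f(P)=0$. The
\emph{monodromy eigenvalues} of $f$ at $P$ are the eigenvalues of the
monodromy on $H^*(F_P,\C)$, where $F_P$ is the Milnor fibre at $P$. By the
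classical monodromy theorem they are roots of unity [SGA7].

\num{1.2} An \emph{embedded resolution} of a hypersurface $D\subset\C^n$ is
a proper birational morphism $\pi:X\to\C^n$, with $X$ smooth, that is an
isomorphism over $\C^n\setminus D$ and for which $\pi^{-1}D$ is a divisor
with simple normal crossings. We use Hironaka's theorem in the following
standard form [Sz], [Ko, Theorem 10.45]: \emph{there is an embedded
resolution that is an isomorphism over the open set where $D$ already has
simple normal crossings.}

\num{1.3} Let $\omega$ be a nonzero regular $n$-form on $\C^n$ and let
$\pi$ be an embedded resolution of $D=f^{-1}\{0\}\cup\dv\omega$. Write
$E_i$, $i\in S$, for the irreducible components of $\pi^{-1}D$, and let
$N_i$ and $\nu_i-1$ be the orders of $\pi^*f$ and $\pi^*\omega$ along
$E_i$. For $I\subset S$ let $\chi_I$ be the Euler characteristic of the set
of points of $\pi^{-1}\{P\}$ that lie on $E_i$ exactly for $i\in I$. The
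\emph{local topological zeta function} is
$$
Z_{top,P}(f,\omega;s)=\sum_{I\subset S}\chi_I\prod_{i\in I}
\frac1{\nu_i+N_is}.
$$
It does not depend on $\pi$; see [DL] for $\omega=dx$ and [Ve1, 1.5] for
this definition in general. Three facts are immediate.
\begin{enumerate}
\item[(i)] If $|I|>n$, then $\chi_I=0$.
\item[(ii)] If $|I|=n$, then $\chi_I$ is the number of points of the finite
set $\pi^{-1}\{P\}\cap\bigcap_{i\in I}E_i$.
\item[(iii)] If $\chi_I\ne0$, then $N_i>0$ for some $i\in I$, because
$\pi^*f$ vanishes on $\pi^{-1}\{P\}$.
\end{enumerate}

\head{2. A cuspidal curve}

\num{2.1} Let $n\ge2$, let $P=0$, and let $e\ge1$ be the multiplicity of
$f$ at $0$. After a linear change of coordinates the monomial $x_1^e$
occurs in $f$. Fix integers $q\ge2$ and $a\ge1$, and put
$$
g_2=x_2^q-x_1^{q+1},\qquad g_j=x_j\quad(3\le j\le n),\qquad
g=g_2\cdots g_n,\qquad \omega_m=x_2^a\,g^{m-1}dx .
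$$
The form $\omega_m$ is regular for $m\ge1$, whereas $\omega_0$ has simple
poles along $\{g=0\}$. The curve $C=\{g_2=\dots=g_n=0\}$ has normalization
$$
\gamma(t)=(t^q,t^{q+1},0,\dots,0).
$$
The monomial $x_1^ix_2^j$ has order $q(i+j)+j$ in $t$. So among the
monomials of $f$ the least order is attained by $x_1^e$ alone, and
$f\circ\gamma$ has order $qe$ at $t=0$.

In particular $x_2f$ does not vanish at a general point of $C$, and
$D=\{x_2fg=0\}$ has simple normal crossings there. By (1.2) we can fix an
embedded resolution $\pi$ of $D$ that is an isomorphism over a
neighbourhood of a general point of $C$. For each component $E_i$,
$i\in S$, of $\pi^{-1}D$, let
$$
N_i,\qquad M_i,\qquad k_i-1
$$
be the orders along $E_i$ of $\pi^*f$, $\pi^*g$ and $\pi^*\omega_0$,
respectively.

\begin{statement}{2.2. Lemma}
Some point of $\pi^{-1}\{0\}$ lies on $n$ components $E_1,\dots,E_n$ with
$$
N_1=qe,\qquad k_1=(q+1)a+q-q^2+1,\qquad N_j=k_j=0\quad(2\le j\le n).
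$$
\end{statement}

\begin{proof}
For $2\le j\le n$ let $E_j$ be the strict transform of $\{g_j=0\}$. As
$x_2f$ is not identically zero on $C$, we have $N_j=k_j=0$. The strict
transform $\tilde C$ of $C$ is a component of the smooth curve
$E_2\cap\dots\cap E_n$, and it is proper and birational over $C$. So it is
the normalization of $C$, with coordinate $t$. Let $Q\in\tilde C$ be the
point $t=0$. Since $\pi^*f$ vanishes at $Q$, a further component $E_1$
passes through $Q$, and by normal crossings there is no other.

Take local coordinates $u_1,\dots,u_n$ at $Q$ with $E_i=\{u_i=0\}$. For
certain units $v$ and $w$,
$$
\pi^*f=v\,u_1^{N_1},\qquad
\pi^*\omega_0=w\,u_1^{k_1-1}du_1\wedge\frac{du_2}{u_2}\wedge\dots\wedge
\frac{du_n}{u_n}.
$$
The function $u_1$ is a local parameter on $\tilde C$. Hence $N_1$ is the
order of $f\circ\gamma$, which is $qe$. Likewise $k_1-1$ is the order at
$Q$ of the $1$-form on $\tilde C$ obtained as the Poincar\'e residue of
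$\pi^*\omega_0$ along $E_2,\dots,E_n$. This $1$-form can be computed at a
general point of $\tilde C$, where $\pi$ is an isomorphism. There
$$
\omega_0=\frac{x_2^a\,dx_2}{(q+1)\,x_1^q}\wedge\frac{dg_2}{g_2}\wedge\dots
\wedge\frac{dg_n}{g_n},
$$
and the pullback of the first factor by $\gamma$ is
$t^{(q+1)a+q-q^2}\,dt$.
\end{proof}

\head{3. Poles}

\begin{statement}{3.1. Proposition}
In the situation of {\rm(2.1)} and {\rm(2.2)}, put $s_1=-k_1/N_1$ and let
$N$ be the least common multiple of the nonzero $N_i$. For every
sufficiently large multiple $m$ of $N$, the function
$Z_{top,0}(f,\omega_m;s)$ has a pole in $s_1+\Z$.
\end{statement}

\begin{proof}
Regard $m$ as a variable and put $L_i=k_i+N_is+M_im$. No $L_i$ is the zero
polynomial, since the regularity of $\omega_1$ gives $k_i+M_i\ge1$. The
rational function
$$
Z(s,m)=\sum_{I\subset S}\chi_I\prod_{i\in I}\frac1{L_i}
$$
specializes to $Z_{top,0}(f,\omega_m;s)$ at each integer $m\ge2$. Let $T$
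be the set of those $i$ for which $L_i$ vanishes at $(s,m)=(s_1,0)$. For
$i\in T$ we have
$$
L_i=N_i(s-s_1)+M_im,\qquad N_i+M_i>0 .
$$

\smallskip
(1) By (1.3)(i),
\begin{equation}
\lim_{\varepsilon\to0}\ \varepsilon^nZ(s_1+\varepsilon,\varepsilon)
=\sum_{I\subset T,\ |I|=n}\chi_I\prod_{i\in I}\frac1{N_i+M_i}.
\tag{$*$}
\end{equation}
By (1.3)(ii) every term on the right is nonnegative. By Lemma 2.2 the set
$I=\{1,\dots,n\}$ is contained in $T$ and gives a positive term. So the
limit $(*)$ is not zero.

\smallskip
(2) Let $A$ be the product of the $L_i$ with $i\in T$ and $N_i>0$, and let
$B$ be the product of the $L_i$ with $i\notin T$. Each remaining $L_i$ is a
constant multiple of $m$. By (1.3)(i) and (iii), at most $n-1$ of these
occur in any nonzero term of $Z$. Therefore
$$
Z=\frac{R}{m^{n-1}AB}\qquad\text{with }R\in\Q[s,m]\text{ and }
B(s_1,0)\ne0 .
$$
If $A$ divided $R$, the limit $(*)$ would be zero. So $A$ does not divide
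$R$.

\smallskip
(3) The leading coefficient of $A$ with respect to $s$ is a nonzero
constant. Division with remainder thus gives $R=AH+r$ in $\Q[s,m]$, with
$r\ne0$ and $\deg_sr<\deg_sA$. Fix a multiple $m\ge2$ of $N$, so large that
$r(s,m)$ is a nonzero polynomial in $s$. Then
$$
m^{n-1}B(s,m)\,Z_{top,0}(f,\omega_m;s)=H(s,m)+\frac{r(s,m)}{A(s,m)}
$$
has a pole at a root of $A(s,m)$, and hence so has
$Z_{top,0}(f,\omega_m;s)$. Each such root has the form $s_1-mM_i/N_i$ and
lies in $s_1+\Z$.
\end{proof}

\num{3.2} \emph{Proof of the Theorem.} By a translation we may assume that
$P=0$. Let $e$ be the multiplicity of $f$ at $0$.

If $n=1$, the Milnor fibre consists of $e$ points, permuted cyclically. So
$\lambda=\exp(-2\pi\sqrt{-1}\,b/e)$ for some integer $b\ge1$, and the form
$x_1^{b-1}dx_1$ has zeta function $1/(b+es)$.

Let $n\ge2$. By (1.1), $\lambda$ is in any case a root of unity. Choose
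$q\ge2$ divisible by $e$ and by the order of $\lambda$, and write
$\lambda=\exp(-2\pi\sqrt{-1}\,b/(qe))$ with $b\in\Z$. Since $q+1$ is prime
to $qe$, there is an $a\ge1$ with
$$
(q+1)a+q-q^2+1\equiv b \pmod{qe}.
$$
By Lemma 2.2 we then have $\exp(2\pi\sqrt{-1}\,s_1)=\lambda$, and
Proposition 3.1 provides the form and the pole. \qed

\num{3.3} \emph{Note.} Taking $P=0$ gives the theorem in the introduction
of [Ve1], as well as Theorems 2.4, 3.6(a$'$) and 3.6(b) there. It also
gives Theorem 3.5 there, because zeros and poles of the monodromy zeta
function are eigenvalues. Theorem 3.6(a) of [Ve1] adds that $P$ may be a
generic point of a certain subset $\Sigma$ of $f^{-1}\{0\}$. This is
covered too: for $n\ge2$ every point of $f^{-1}\{0\}$ will do, and for
$n=1$ the only point in question is $0$. The corresponding statements for
Hodge and motivic zeta functions follow by specialization, as in
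[Ve1, 1.7].

The construction in [Ve1] has a feature that is not part of these
statements and that ours lacks: a chosen embedded resolution of
$f^{-1}\{0\}$ also resolves $\dv\omega$. Neither construction controls the
other poles of the zeta function.

\num{3.4} \emph{Example.} Take $f=x_1$ on $\C^2$ and $q=2$. The three
blowing-ups that resolve the cusp $x_2^2=x_1^3$ also resolve $D$. For
$\omega_m$, the pairs $(\nu_i,N_i)$ of the exceptional curves are
$(a+2m,1)$, $(2a+3m,1)$ and $(3a-1+6m,2)$. The last curve is the $E_1$ of
Lemma 2.2. It meets the strict transform of the cusp and the first two
curves, which in turn meet the strict transforms of $\{x_1=0\}$ and
$\{x_2=0\}$, respectively. Summing the contributions gives
$$
Z_{top,0}(f,\omega_m;s)=\frac1{3a-1+6m+2s}
\Bigl(-1+\frac1m+\frac2{a+1}+\frac3{1+s}\Bigr).
$$

(1) For $a=m=2$ this equals
$$
\frac{19+s}{6(1+s)(17+2s)} .
$$
The pole $-17/2$ yields $\lambda=-1$, although the only monodromy
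eigenvalue of $f$ is $1$.

(2) For $a=1$ we have $s_1=-1$, and the zeta function equals
$1/(2m(1+s))$. The candidate pole of $E_1$ cancels for every $m$, and the
pole promised by Proposition 3.1 comes from another factor of $A$. This is
why the proof treats all the lines through $(s_1,0)$ together.

\end{document}
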